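\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\def\R{\mathbb{R}}\def\E{\mathbb{E}}\def\P{\mathbb{P}}
\def\Var{\mathrm{Var}}\def\supp{\mathrm{supp}}
\def\op{\mathrm{op}}\def\TV{\mathrm{TV}}
\def\cF{\mathcal{F}}\def\cG{\mathcal{G}}\def\cH{\mathcal{H}}
\def\cO{\mathcal{O}}\def\cE{\mathcal{E}}\def\cV{\mathcal{V}}
\def\K{\mathsf{K}}\def\N{\mathsf{N}}

\title{The Benefit of Grouping in Posterior Sampling\\ with Correlated Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the computation of spike-and-slab posteriors in linear regression with correlated variables. Polynomial-time samplers are known when the posterior concentrates on one model and when the design is nearly isometric on sparse vectors. Neither case covers constant correlations together with signals near the noise level, however large the sample. We propose an annealed Gibbs sampler that updates small groups of correlated variables, and we analyze it through a relaxed orthogonality between the column spaces of these groups. For data generated from a sufficiently sparse prior, we prove that polynomially many updates give a posterior draw in total variation for every design with bounded sparse eigenvalues, at every noise level. This includes sub-Gaussian designs with an arbitrary well-conditioned covariance matrix and a sample size nearly linear in the sparsity. For the same class of designs, the task is NP-hard if the true support is chosen adversarially.
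\end{abstract}

\section{Introduction}

Suppose that a response $y\in\R^n$ is generated from a design matrix $X=(x_1,\ldots,x_p)$ by
\begin{equation}\label{model}
y=X\beta+\sigma\xi,\qquad \xi\sim \N(0,I_n),
\end{equation}
where $\sigma>0$ is known and $\beta$, independent of $\xi$, has the spike-and-slab prior
\begin{equation}\label{prior}
\Pi=\bigotimes_{j=1}^p\Pi_j,\qquad \Pi_j=(1-q_j)\,\mathrm{Dirac}(0)+q_j\nu_j
\end{equation}
(Mitchell and Beauchamp, 1988). The slabs $\nu_j$ are arbitrary distributions on $\R$, and $k=\sum_jq_j$ is the expected model size. We want to draw from the posterior $\mu_y$ in polynomial time, with small error in total variation, when the columns of $X$ are correlated.

Correlation is well understood in point estimation. The Lasso attains near-optimal rates under the sparse Riesz condition (Zhang and Huang, 2008) or the restricted eigenvalue condition (Bickel, Ritov and Tsybakov, 2009). These conditions bound the eigenvalues of small submatrices of the Gram matrix, but do not ask them to be close to one. Castillo, Schmidt-Hieber and van der Vaart (2015) established contraction of spike-and-slab posteriors under conditions of the same kind.

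The computational theory of the posterior is more restrictive. Yang, Wainwright and Jordan (2016) proved rapid mixing for correlated designs under a signal strength condition, which makes the posterior concentrate on a single model; see also Atchad\'e (2021) and Zhou et al.\ (2022). Montanari and Wu (2024) allowed multimodal posteriors under a condition on the entire spectrum of $X^TX$, in a regime where $n$ is at least proportional to $p$. The works closest to ours consider data generated from the prior, at an arbitrary noise level. Kumar, Sarkar, Tian and Zhu (2025) gave a polynomial-time sampler for restricted isometry ensembles with $n\ge k^3\,\mathrm{polylog}(p)$. The same authors (2026) reduced the requirement to $n\gtrsim k^{3/2}\log^2p+k\log^3p$ for designs with independent Gaussian entries. Lee, Xu and Chi (2026) studied an annealed Langevin sampler for sparse recovery with a Bernoulli--Gaussian prior.

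The arguments of Kumar et al.\ need small submatrices of $X^TX/n$ to be close to the identity. This fails when the rows of $X$ have a covariance matrix $\Sigma$ with some constant correlations, and additional observations do not help. For sparse priors and signals near the noise level, we know of no polynomial-time guarantee, at any sample size, that covers all $\Sigma$ with eigenvalues in $[1/2,2]$. It has thus been open whether the posterior can be computed under the type of design condition used to justify it.

We answer this question affirmatively for data generated from the prior. For bounded condition number, it suffices that the sparse Riesz condition hold at rank $(k+1)\,\mathrm{polylog}(p)$ and that $\max_jq_j\le1/\mathrm{polylog}(p)$. The design may be deterministic. We assume no sparsity or decay of the Gram matrix or its inverse, and no signal strength condition.

Our analysis has a parallel in an idea of Mitra and Zhang (2016) for chi-squared group inference. They replaced exact orthogonality to the nuisance groups by a spectral norm bound on products of projections, and they measured the noise in a group $G$, among $M$ groups, on the scale $\sqrt{|G|}+\sqrt{2\log M}$. This avoids the factor of the group size that coordinatewise bounds lose. We apply the same noise scale, and a similar spectral norm bound, to the groups on which two posterior draws disagree. If the column spaces of these groups were orthogonal, the draws could be exchanged group by group, independently. We show that relaxed orthogonality is enough for rapid mixing, and that it holds with high probability.

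Several other ingredients are borrowed. The splitting of a rare signal into small components of a graph of strong correlations underlies graphlet screening (Jin, Zhang and Zhang, 2014), a selection method for sparse Gram matrices. Exchanging two copies of a system on their disagreement clusters is a classical device (van den Berg, 1993; Houdayer, 2001). Bandeira, El Alaoui and R\"odder (2026) used operator norms on the disagreement set to study the Sherrington--Kirkpatrick model. We rely on the spectral gap bound of Eldan, Koehler and Zeitouni (2022), and we combine a weak Poincar\'e inequality with annealing as in Huang et al.\ (2025). The main additional step is Theorem~\ref{th-cross}. It bounds a submatrix whose row and column sets are each random but depend on one another in an arbitrary way.

Section~\ref{sec-sampling} describes the sampler and analyzes it under a working assumption. Section~\ref{sec-verify} proves that assumption and treats random designs. Section~\ref{sec-fixed} gives the hardness result for fixed supports, and Section~\ref{sec-disc} contains a discussion. The Appendix collects the remaining proofs.

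Our notation is mostly standard. For $A\subseteq\{1,\ldots,p\}$, $u_A$ and $X_A$ are the corresponding subvector and set of columns, $u_{-A}$ is the complementary subvector, and $Q_A$ is the orthogonal projection onto the column space $\mathcal R(X_A)$. The spectral norm is $\|\cdot\|_\op$, and $W_{A,B}$ is the submatrix of $W$ with rows in $A$ and columns in $B$. We write $\phi_-(m)$ and $\phi_+(m)$ for the smallest and largest eigenvalues of $X_A^TX_A/n$ over $1\le|A|\le m$, where $m>p$ is allowed. Operation counts treat real arithmetic, elementary functions and the generation of a uniform or Gaussian variable as single steps.

\section{Group Sampling}\label{sec-sampling}

This section has five parts. Subsection~\ref{sub-groups} defines the groups, and Subsection~\ref{sub-alg} states the algorithm and the main theorem. Subsection~\ref{sub-two} compares two posterior draws and formulates the working assumption. Subsection~\ref{sub-var} turns it into a variance inequality, and Subsection~\ref{sub-anneal} completes the analysis.

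\subsection{Group structure and conditions on the design}\label{sub-groups}

Let $q\in(0,1)$ be an upper bound for $\max_jq_j$. Given $L\ge\max(3,\log p)$ and $0<c_*\le c^*$, put
\begin{equation}\label{par}
\kappa=\frac{c^*}{c_*},\quad \tau=\frac{10^{-6}}{L^3},\quad \Delta=\frac{\kappa^2}{\tau^2},\quad
r=\Big\lceil\frac{8L}{\log(1/q)}\Big\rceil,\quad s=2k+L,\quad d=\Big\lceil\frac{\Delta s}{L}\Big\rceil .
\end{equation}

\smallskip\noindent{\bf Design condition:} {\it The design and the prior satisfy}
\begin{equation}\label{design}
\phi_-(r)\ge c_*,\qquad \phi_+(2d)\le c^*,\qquad q\le(8\Delta)^{-4}.
\end{equation}

Here $d\asymp\kappa^2L^5(k+L)$, and the last inequality reads $q\le c\,\kappa^{-8}L^{-24}$ with a numerical constant $c$. Under (\ref{design}) we have $r\le L$ and $d\ge\max(\Delta,s)$. The first two inequalities follow from the sparse Riesz condition of rank $2d$. They are weaker than it, since the lower bound concerns only $r$ columns at a time.

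Replacing $(X,\beta)$ by $(X/\sqrt{nc_*},\sqrt{nc_*}\,\beta)$ only rescales the slabs. We make this replacement until the end of Subsection~\ref{sub-det}. The Gram matrix $\Gamma=X^TX$ then satisfies
\begin{equation}\label{gram}
\Gamma_{A,A}\succeq I\ \text{ for }|A|\le r,\qquad \Gamma_{A,A}\preceq\kappa I\ \text{ for }|A|\le 2d .
\end{equation}
Join distinct variables $i$ and $j$ by an edge when $|\Gamma_{ij}|>\tau$. A \emph{group} is a nonempty connected set of at most $r$ variables in this graph. Let $\cG$ be the family of groups, which may overlap, and let $M=|\cG|$. The weak correlations are collected in the symmetric matrix
\[
W=\big(\Gamma_{ij}1\{|\Gamma_{ij}|\le\tau\}\big)_{p\times p}.
\]

\begin{lemma}\label{lm-design}
Suppose (\ref{design}) holds.\\
(i) If $\|v\|_2\le1$ and $|\supp(v)|\le d$, the entries of $\Gamma v$ exceeding $\kappa/\sqrt d$ in absolute value have sum of squares at most $\kappa^2$.\\
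(ii) The graph has maximum degree at most $\Delta$, and $\|\Gamma-W\|_\op\le\kappa^2/\tau$.\\
(iii) There are at most $p(4\Delta)^{m-1}$ connected sets of size $m$, and $M\le2p(4\Delta)^{r-1}\le2e^{3L}$.
\end{lemma}

The proof is in the Appendix.

\subsection{An annealed group Gibbs sampler}\label{sub-alg}

For $G\in\cG$, let $\K_G$ be the Markov kernel that keeps $b_{-G}$ and redraws $b_G$ from the distribution proportional to
\begin{equation}\label{update}
\exp\big\{-\|y-X_{-G}b_{-G}-X_Gb_G\|_2^2/(2\sigma^2)\big\}\prod_{j\in G}\Pi_j(db_j).
\end{equation}
A \emph{group update} for $(y,\sigma)$ is one step of $\K=M^{-1}\sum_{G\in\cG}\K_G$. Each $\K_G$ is an orthogonal projection in $L_2(\mu_y)$, so that $\K$ is self-adjoint with $0\preceq\K\preceq I$.

Fix an accuracy $\delta\in(0,1)$ and a number $R\ge1$ with $\P\{\|X\beta\|_2>R\sigma\}\le\delta/8$. Set
\begin{equation}\label{tuning}
T=\lceil4p\log(4R/\delta)\rceil,\quad L=22\log(12T/\delta),\quad N=\lceil4ML\rceil,\quad
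\sigma_t^2=\sigma^2(1+1/p)^{T-t}.
\end{equation}
The sampler consists of three steps.
\begin{itemize}
\item Put $y_T=y$. For $t=T,\ldots,1$, obtain $y_{t-1}$ by adding independent $\N(0,(\sigma_{t-1}^2-\sigma_t^2)I_n)$ noise to $y_t$.
\item Draw the initial state from the prior $\Pi$.
\item For $t=1,\ldots,T$, make $N$ group updates for $(y_t,\sigma_t)$. Return the final state.
\end{itemize}
Let $\widehat\mu_y$ be the distribution of the output given $y$.

\begin{theorem}\label{th-main}
Let $X$ be deterministic, and suppose (\ref{design}) holds with the $L$ in (\ref{tuning}). Then, for all slabs and all $\sigma>0$,
\begin{equation}\label{main}
\E\|\widehat\mu_y-\mu_y\|_\TV\le\delta,
\end{equation}
where $y$ is generated by (\ref{model}) and (\ref{prior}). The number $TN$ of updates is bounded by a fixed polynomial in $p$, $1/\delta$ and $\log R$. For Gaussian slabs, the total number of operations is bounded by a fixed polynomial in these quantities and $n$.
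\end{theorem}

The proof is given in Subsection~\ref{sub-anneal}. By Markov's inequality, the total variation error is at most $\sqrt\delta$ except on a set of responses of probability $\sqrt\delta$.

\begin{remark}
Suppose $\kappa=O(1)$, $q=p^{-a}$ for a fixed $a>0$, and $R$ and $1/\delta$ are polynomial in $p$. Then $L\asymp\log p$ and the group size $r$ is bounded. The sampler makes $p^2\,\mathrm{polylog}(p)$ updates, each of bounded dimension whatever the slab.
\end{remark}

\subsection{Two posterior draws and a working assumption}\label{sub-two}

Given $y$, let $\beta$ and $\beta'$ be independent draws from $\mu_y$. Put
\[
\bar\beta=(\beta+\beta')/2,\qquad u=(\beta-\beta')/2,\qquad D=\supp(u).
\]
Let $G_1,\ldots,G_m$ be the connected components of the subgraph induced by $D$, ordered by their smallest elements. Let $z_l\in\{-1,1\}$ be the sign of $u$ at the smallest element of $G_l$. Define $\tilde u$ by $\tilde u_{G_l}=z_lu_{G_l}$ and $\tilde u_{-D}=0$, and put
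\[
v_l=X_{G_l}\tilde u_{G_l}/\sigma,\qquad\text{so that}\qquad Xu/\sigma=\sum_{l=1}^mz_lv_l .
\]
Let $\cF$ be the $\sigma$-field generated by $(y,\bar\beta,\tilde u)$. It determines the two values of the coefficients on each $G_l$, and $z_l$ records which of them belongs to $\beta$.

\begin{proposition}\label{prop-swap}
The conditional distribution of $z=(z_1,\ldots,z_m)$ given $\cF$ is proportional to
\begin{equation}\label{swap}
\exp\Big\{-\Big\|\sum_{l=1}^mz_lv_l\Big\|_2^2\Big\},\qquad z\in\{-1,1\}^m .
\end{equation}
\end{proposition}

\begin{proof}
For any fixed set $A$, exchanging $\beta_A$ and $\beta'_A$ preserves $\Pi\otimes\Pi$ and leaves $D$ unchanged. On the event $\{D=D_0\}$, take $A$ to be a union of components of $D_0$. The exchange fixes $(\bar\beta,\tilde u)$ and reverses the signs of those components. Thus $z$ is uniform given $(\bar\beta,\tilde u)$ under $\Pi\otimes\Pi$. By the parallelogram identity, the density of $\mu_y\otimes\mu_y$ with respect to $\Pi\otimes\Pi$ is proportional to
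$\exp\{-\|y-X\bar\beta\|_2^2/\sigma^2-\|Xu\|_2^2/\sigma^2\}$. The first term in the exponent does not involve $z$.
\end{proof}

In the ideal case where the spaces $\mathcal R(X_{G_l})$ are mutually orthogonal, the signs in (\ref{swap}) are independent. We relax this orthogonality as follows.

\smallskip\noindent{\bf Working assumption:} {\it Let $\rho=1/(512L)$. Let $\cO$ be the event that $G_1,\ldots,G_m$ all belong to $\cG$ and
\begin{equation}\label{relaxed}
\Big|\sum_{l\ne l'}w_l^Tw_{l'}\Big|\le\rho\sum_{l=1}^m\|w_l\|_2^2\qquad\text{for all }w_l\in\mathcal R(X_{G_l}).
\end{equation}
Then $\P(\cO^c)\le8e^{-L}$ under every joint distribution of $(\beta,\beta')$ with both marginals equal to $\Pi$.}
\smallskip

Inequality (\ref{relaxed}) says that the block matrix with off-diagonal blocks $Q_{G_l}Q_{G_{l'}}$ and zero diagonal blocks has spectral norm at most $\rho$. The assumption does not involve $\sigma$. Theorem~\ref{th-verify} will show that it follows from (\ref{design}).

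\subsection{A variance inequality}\label{sub-var}

We need the following result of Eldan, Koehler and Zeitouni (2022, Theorem 1). If $0\preceq J\prec I$, $h\in\R^m$, and $z\in\{-1,1\}^m$ has distribution proportional to $\exp(z^TJz/2+h^Tz)$, then every function $F$ satisfies
\[
(1-\|J\|_\op)\Var F(z)\le\sum_l\E\Var\{F(z)\mid z_{-l}\}.
\]
Adding a multiple of $I$ to $J$ does not change the distribution. Hence, for every symmetric $J$ with $\|J\|_\op\le1/4$ and every $h$,
\begin{equation}\label{ekz}
\Var F(z)\le2\sum_l\E\Var\{F(z)\mid z_{-l}\}.
\end{equation}
For such $J$ and $h=0$, it follows that
\begin{equation}\label{mgf}
0\le\log\E e^{a^Tz}\le\|a\|_2^2,\qquad a\in\R^m.
\end{equation}
Indeed, $t\mapsto\log\E e^{ta^Tz}$ and its derivative vanish at $t=0$. Its second derivative is the variance of $a^Tz$ when $h=ta$, which is at most $2\|a\|_2^2$ by (\ref{ekz}).

To apply (\ref{ekz}) to (\ref{swap}), we must bound every group effect $v_l$. The next proposition does so without any condition on the slabs. Put $\omega=4\sqrt L$, so that $\rho=1/(32\omega^2)$.

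\begin{proposition}\label{prop-effects}
Suppose (\ref{design}) and the working assumption hold. Let $y$ be generated by (\ref{model}) and (\ref{prior}), and let $\cE=\cO\cap\{\|v_l\|_2\le2\omega\text{ for all }l\}$. Then $\P(\cE^c)\le11e^{-L}$.
\end{proposition}

\begin{proof}
Both $(\beta,y)$ and $(\beta',y)$ follow the model. Thus the working assumption applies, and both $\xi=(y-X\beta)/\sigma$ and $\xi'=(y-X\beta')/\sigma$ are standard Gaussian. Since $|G|\le L$, Gaussian concentration gives $\P\{\|Q_G\xi\|_2>\omega\}\le e^{-9L/2}$ for each $G\in\cG$. As $\sum_lz_lv_l=(\xi'-\xi)/2$ and $M\le2e^{3L}$, with probability at least $1-2e^{-L}$ we have
\begin{equation}\label{noise}
\max_{G\in\cG}\Big\|Q_G\sum_lz_lv_l\Big\|_2\le\omega .
\end{equation}

Let $B=\{l:\|v_l\|_2>2\omega\}$, and consider the $\cF$-measurable event $\cO\cap\{B\ne\emptyset\}$. Define
\[
V=\sum_{l\in B}\|v_l\|_2^2,\qquad w=\sum_{l\in B}z_lv_l,\qquad \zeta=-w^T\sum_{l\notin B}z_lv_l .
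\]
By (\ref{relaxed}), $\|w\|_2^2\ge3V/4$. If (\ref{noise}) holds, then
\[
\|w\|_2^2-\zeta=w^T\sum_lz_lv_l\le\omega\sum_{l\in B}\|v_l\|_2\le V/2,
\]
so that $\zeta\ge V/4$. We show that this is unlikely given $\cF$ and $z_B$.

On $\cO$ the vectors $v_l$ are nonzero by (\ref{gram}). Let $\Theta$ have zero diagonal and off-diagonal entries $v_l^Tv_{l'}/(\|v_l\|_2\|v_{l'}\|_2)$. By (\ref{relaxed}), $\|\Theta\|_\op\le\rho$. Let $\E_0$ denote expectation over $z_{-B}$ with weights proportional to $\exp\{-\|\sum_{l\notin B}z_lv_l\|_2^2\}$. This distribution has $h=0$, and its matrix $J$, with zero diagonal and off-diagonal entries $-2v_l^Tv_{l'}$, satisfies
\begin{equation}\label{Jsmall}
\|J\|_\op\le2\rho(2\omega)^2=1/4 .
\end{equation}
Moreover, $\zeta=a^Tz_{-B}$ with $a_l=-\|v_l\|_2\sum_{l'\in B}\Theta_{ll'}z_{l'}\|v_{l'}\|_2$, so that $\|a\|_2\le2\omega\rho\sqrt V$. By Proposition~\ref{prop-swap} and (\ref{mgf}),
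\[
\P\{\zeta\ge V/4\mid\cF,z_B\}=\frac{\E_0\big[e^{2\zeta}1\{\zeta\ge V/4\}\big]}{\E_0e^{2\zeta}}
\le e^{-V/2}\E_0e^{4\zeta}\le e^{-V/2+64\omega^2\rho^2V}\le e^{-V/4}.
\]
Since $V>4\omega^2$, the last bound is at most $e^{-L}$. Adding the failure probabilities of $\cO$ and (\ref{noise}) proves the claim.
\end{proof}

\begin{theorem}\label{th-poincare}
Under the conditions of Proposition~\ref{prop-effects}, there is a function $\alpha(y)\ge0$ with $\E\alpha(y)\le11e^{-L}$ such that, for all measurable $f:\R^p\to[0,1]$,
\begin{equation}\label{wpi}
\Var_{\mu_y}(f)\le4M\langle f,(I-\K)f\rangle_{L_2(\mu_y)}+\alpha(y).
\end{equation}
Consequently, $\Var_{\mu_y}(\K^Nf)\le e^{-L}+\alpha(y)$ for $N\ge4ML$.
\end{theorem}

\begin{proof}
Let $\alpha(y)=(\mu_y\otimes\mu_y)(\cE^c)$ and fix $y$. The event $\cE$ is $\cF$-measurable. On it $B=\emptyset$, so that (\ref{ekz}) applies to (\ref{swap}) by (\ref{Jsmall}). The map $z\mapsto-z$ preserves (\ref{swap}) and exchanges $\beta$ with $\beta'$. Therefore $f(\beta)$ and $f(\beta')$ have the same distribution given $\cF$, and on $\cE$,
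\[
\E\big[\{f(\beta)-f(\beta')\}^2\mid\cF\big]\le4\Var\{f(\beta)\mid\cF\}
\le8\sum_l\E\big[\Var\{f(\beta)\mid\cF,z_{-l}\}\mid\cF\big].
\]
The value $\K_{G_l}f(\beta)$ depends on $\beta$ only through $\beta_{-G_l}$, which is determined by $\cF$ and $z_{-l}$. Hence
\[
\Var\{f(\beta)\mid\cF,z_{-l}\}\le\E\big[\{f(\beta)-\K_{G_l}f(\beta)\}^2\mid\cF,z_{-l}\big].
\]
On $\cE$ the $G_l$ are distinct members of $\cG$. Extending the sum to all of $\cG$ and integrating, we find
\[
2\Var_{\mu_y}(f)\le8\sum_{G\in\cG}\|f-\K_Gf\|_{L_2(\mu_y)}^2+\alpha(y)
=8M\langle f,(I-\K)f\rangle+\alpha(y).
\]
This gives (\ref{wpi}). Since $\K^2\preceq\K$,
\[
\Var(\K f)-\alpha\le\Var(f)-\langle f,(I-\K)f\rangle-\alpha\le\Big(1-\frac1{4M}\Big)\{\Var(f)-\alpha\}.
\]
The function $\K f$ again takes values in $[0,1]$, and the second assertion follows by iteration.
\end{proof}

\subsection{Annealing and proof of the main theorem}\label{sub-anneal}

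Because of the term $\alpha(y)$, Theorem~\ref{th-poincare} is useful only when the starting distribution has a moderate density with respect to the target. The sequence of noise levels supplies such starts. Let $\mu_t$ be the posterior for $(y_t,\sigma_t)$.

\begin{lemma}\label{lm-warm}
We have $\E\|\mu_0-\Pi\|_\TV\le\delta/2$. For $1\le t\le T$ and $\lambda>0$,
\[
\E\,\mu_{t-1}\{d\mu_{t-1}/d\mu_t>\lambda\}\le2\lambda^{-1/10}.
\]
\end{lemma}

The lemma holds for every design and is proved in the Appendix.

\begin{proof}[Proof of Theorem~\ref{th-main}]
The working assumption holds by Theorem~\ref{th-verify}. Each $(\beta,y_t)$ follows (\ref{model}) with noise level $\sigma_t$. Thus Theorem~\ref{th-poincare} applies to the kernel $\K_t$ of stage $t$, with an error $\alpha_t$ satisfying $\E\alpha_t\le11e^{-L}$.

Put $\lambda=e^{5L/11}$, $g=d\mu_{t-1}/d\mu_t$, $\eta_t=\mu_{t-1}\{g>\lambda\}$ and $f=\lambda^{-1}g1\{g\le\lambda\}$. By reversibility, $\mu_{t-1}\K_t^N$ has density $\K_t^Ng$ with respect to $\mu_t$. Since $\|g-\lambda f\|_{L_1(\mu_t)}=\eta_t$ and $\int\lambda f\,d\mu_t=1-\eta_t$,
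\[
\|\mu_{t-1}\K_t^N-\mu_t\|_\TV\le\eta_t+\lambda\{\Var_{\mu_t}(\K_t^Nf)\}^{1/2}
\le\eta_t+\lambda(e^{-L}+\alpha_t)^{1/2}.
\]
By Lemma~\ref{lm-warm} and Jensen's inequality, the expectation of the right-hand side is at most $(2+\sqrt{12})e^{-L/22}\le\delta/(2T)$. Markov kernels contract total variation, so that
\[
\E\|\Pi\K_1^N\cdots\K_T^N-\mu_T\|_\TV
\le\E\|\Pi-\mu_0\|_\TV+\sum_{t=1}^T\E\|\mu_{t-1}\K_t^N-\mu_t\|_\TV\le\delta .
\]
As $\mu_T=\mu_y$, averaging over the added noise gives (\ref{main}) by convexity.

Finally, $M\le2e^{3L}=2(12T/\delta)^{66}$. The groups can be listed in polynomial time by adding one neighbor at a time. For Gaussian slabs, (\ref{update}) is a mixture of at most $2^r\le e^L$ Gaussian distributions with explicit weights, means and covariances. This proves the bounds on the cost.
\end{proof}

\noindent{\bf Benefit of grouping:} The Gram matrix of the variables in $D$ need not be nearly diagonal. Its large entries, however, lie inside the groups, where the updates account for them exactly. The entries between groups matter only through the spectral norm in (\ref{relaxed}). Bounding that norm by absolute row sums can cost a factor $\sqrt k$, which would limit the analysis to $k$ of order at most $\sqrt n$.

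\section{Verification of Working Assumption}\label{sec-verify}

The supports $S$ and $S'$ of two posterior draws are each random sets with independent membership indicators. Their joint distribution is as complicated as the posterior itself. Bounds for random submatrices, such as those of Bourgain and Tzafriri (1991) and Tropp (2008), treat row and column sets that are equal or independent, and so do not apply to $W_{S,S'}$. We prove a bound that is uniform over a deterministic family of column sets, a family which contains $S'$ with high probability.

\subsection{A uniform bound for random submatrices}

Put $\gamma=6\tau^2L$. Call a set $A\subseteq\{1,\ldots,p\}$ \emph{spread} if
\begin{equation}\label{spread}
|A|\le s,\qquad \max_{i\le p}\sum_{j\in A}W_{ij}^2\le\gamma .
\end{equation}

\begin{theorem}\label{th-cross}
Suppose (\ref{design}) holds, and let $S=\supp(\beta)$ with $\beta\sim\Pi$. With probability at least $1-3e^{-L}$, the set $S$ is spread and
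\begin{equation}\label{cross}
\max_{A\ \mathrm{spread}}\|W_{S,A}\|_\op\le420\,\tau L^2 .
\end{equation}
\end{theorem}

The proof uses Maurey's empirical method and a decomposition into level sets, in the spirit of Rudelson and Vershynin (2008) and Haviv and Regev (2017). Here coordinates are sampled according to their squares and the resulting estimates are combined by medians. The entropy then depends on the row norms in (\ref{spread}), and not on the much larger quantity $|A|\max_{ij}W_{ij}^2$.

\begin{proof}
If $Y_j$ are independent with values in $[0,b]$, then $\E e^{Y_j/b}\le\exp(2\E Y_j/b)$, so that
\begin{equation}\label{chernoff}
\P\Big\{\sum_jY_j>2\sum_j\E Y_j+bx\Big\}\le e^{-x}.
\end{equation}
We also note that (\ref{par}) and (\ref{design}) give
\begin{equation}\label{relations}
\kappa^2/d\le\tau^2L/s,\qquad q\kappa^2\le q\kappa^2\Delta=q\tau^2\Delta^2\le\tau^2 .
\end{equation}

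\emph{Step 1: $S$ is spread.} By (\ref{chernoff}), $\P\{|S|>s\}\le e^{-L}$. Lemma~\ref{lm-design}(i), applied to the $i$th coordinate vector, yields
\[
\sum_jq_jW_{ij}^2\le q\kappa^2+k\kappa^2/d\le2\tau^2L .
\]
Use (\ref{chernoff}) with $b=\tau^2$ and $x=2L$, and take a union bound over $i$. It follows that $S$ is spread with probability at least $1-2e^{-L}$.

\emph{Step 2: discretization.} Let $\cV$ be the set of vectors $v$ with spread support, $\|v\|_2\le1$, and coordinates in $(2p)^{-1}\mathbb Z$. Subsets of spread sets are spread. Rounding a unit vector toward zero on this grid moves it by at most $1/2$. Hence, for every spread $A$,
\begin{equation}\label{net}
\|W_{S,A}\|_\op\le2\max_{v\in\cV}\|(Wv)_S\|_2 .
\end{equation}
By the Cauchy--Schwarz inequality, $\|Wv\|_\infty\le\sqrt\gamma$ for $v\in\cV$.

Put $t_0=2\sqrt{\gamma/s}$, and consider the levels $t=2^lt_0<\sqrt\gamma$ with $l=0,1,\ldots$. There are at most $(\log_2s)/2\le L$ of them, because $s\le3e^L$. By (\ref{relations}), $t_0\ge4\kappa/\sqrt d$. Writing $Wv=\Gamma v-(\Gamma-W)v$ and using Lemma~\ref{lm-design}(i) and (ii), we obtain for every level $t$ and every $v\in\cV$ that
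\begin{equation}\label{levels}
\#\{i:|(Wv)_i|>t/2\}\le\frac{16\kappa^2}{t^2}+\frac{16\kappa^4}{\tau^2t^2}\le\frac{32\kappa^2\Delta}{t^2}.
\end{equation}

\emph{Step 3: a small family covering the level sets.} For each level $t$ we construct a deterministic family $\cH_t$ of subsets of $\{1,\ldots,p\}$ such that
\begin{equation}\label{family}
\log|\cH_t|\le1755\gamma L^2/t^2,\qquad \max_{H\in\cH_t}|H|\le32\kappa^2\Delta/t^2,
\end{equation}
and such that, for every $v\in\cV$, some $H\in\cH_t$ contains $\{i:|(Wv)_i|>t\}$.

Fix $v\in\cV$. Let the random vector $Y\in\R^p$ equal the $j$th column of $W$ divided by $v_j$ with probability $v_j^2$, for $j\in\supp(v)$, and equal zero with the remaining probability. Then
\[
\E Y=Wv,\qquad \E Y_i^2=\sum_{j\in\supp(v)}W_{ij}^2\le\gamma .
\]
Average $N_1=\lceil64\gamma/t^2\rceil\le65\gamma/t^2$ independent copies of $Y$. By Chebyshev's inequality, a given coordinate of the average differs from its mean by more than $t/4$ with probability at most $1/4$. Let $\widehat Y$ be the coordinatewise median of $N_2$ independent averages, where $N_2$ is an odd integer in $(8L,9L]$. Hoeffding's inequality gives
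\[
\P\{\|\widehat Y-Wv\|_\infty>t/4\}\le pe^{-N_2/8}<1 .
\]
Choose a realization with $\|\widehat Y-Wv\|_\infty\le t/4$, and let $H(v)=\{i:|\widehat Y_i|>3t/4\}$. Then
\[
\{i:|(Wv)_i|>t\}\subseteq H(v)\subseteq\{i:|(Wv)_i|>t/2\}.
\]
Take $\cH_t=\{H(v):v\in\cV\}$. The bound on $|H|$ follows from (\ref{levels}). Each nonzero value of $Y$ is determined by a pair $(j,v_j)$. Thus, over all $v\in\cV$, there are at most $4p^2+1\le e^{3L}$ possible values of $Y$. The set $H(v)$ is determined by $N_1N_2$ such values, so that $\log|\cH_t|\le3LN_1N_2$. This proves (\ref{family}).

\emph{Step 4: summation over levels.} By (\ref{chernoff}), (\ref{relations}) and (\ref{family}), with probability at least $1-Le^{-2L}\ge1-e^{-L}$,
\[
|S\cap H|\le2q|H|+\log|\cH_t|+2L\le1800\gamma L^2/t^2
\]
for all levels $t$ and all $H\in\cH_t$. Suppose that this holds and that $S$ is spread. Every coordinate of $Wv$ exceeding $t_0$ in absolute value has absolute value in $(t,2t]$ for some level $t$. Therefore, for all $v\in\cV$,
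\[
\|(Wv)_S\|_2^2\le st_0^2+\sum_t(2t)^2\,\frac{1800\gamma L^2}{t^2}\le4\gamma+7200\gamma L^3\le(210\,\tau L^2)^2 .
\]
Together with (\ref{net}), this gives (\ref{cross}).
\end{proof}

\subsection{Deterministic designs}\label{sub-det}

\begin{theorem}\label{th-verify}
The design condition (\ref{design}) implies the working assumption.
\end{theorem}

\begin{proof}
Let $S$ and $S'$ be the supports of $\beta$ and $\beta'$, so that $D\subseteq S\cup S'$. We use only their marginal distributions.

If a component of $D$ has more than $r$ elements, then $S\cup S'$ contains a connected set of size $r$. At least half of that set lies in $S$ or at least half lies in $S'$. By Lemma~\ref{lm-design}(iii), this has probability at most
\[
p(4\Delta)^{r-1}\cdot2\cdot2^rq^{r/2}\le2p(8\Delta\sqrt q)^r\le2pq^{r/4}\le2e^{-L}.
\]

With probability at least $1-6e^{-L}$, the conclusion of Theorem~\ref{th-cross} holds for both $S$ and $S'$. Each of the four matrices $W_{S,S}$, $W_{S,S'}$, $W_{S',S}$ and $W_{S',S'}$ then has norm at most $420\tau L^2$. Splitting $D$ into $D\cap S$ and $D\setminus S$ gives $\|W_{D,D}\|_\op\le840\tau L^2$.

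Suppose that this bound holds and that all components have at most $r$ elements. Write $w_l=X_{G_l}a_{G_l}$ with $a\in\R^D$. The matrices $\Gamma$ and $W$ agree between different components, so that
\[
\Big|\sum_{l\ne l'}w_l^Tw_{l'}\Big|=\Big|a^TW_{D,D}a-\sum_la_{G_l}^TW_{G_l,G_l}a_{G_l}\Big|\le1680\,\tau L^2\|a\|_2^2 .
\]
By (\ref{gram}), $\|a\|_2^2\le\sum_l\|w_l\|_2^2$. Since $1680\tau L^2<1/(512L)$, (\ref{relaxed}) follows.
\end{proof}

\subsection{Random designs}

We return to the original scale of $X$. Let its rows be independent copies of a centered vector $x$ with covariance $\Sigma$, independent of $(\beta,\xi)$. Assume that
\begin{equation}\label{subg}
\E\exp\{(x^Ta)^2/(v_0\,a^T\Sigma a)\}\le2\quad\text{whenever }a^T\Sigma a>0 .
\end{equation}

\begin{corollary}\label{cor-random}
Suppose (\ref{subg}) holds and $\Sigma\preceq\lambda^*I$. Choose $R\ge1$ with $\P\{(2n\lambda^*)^{1/2}\|\beta\|_1>R\sigma\}\le\delta/8$, and let $L$ be as in (\ref{tuning}). Suppose $\Sigma_{A,A}\succeq\lambda_*I$ for $|A|\le L$, and put $\kappa_0=\lambda^*/\lambda_*$. There is a constant $C$, depending only on $v_0$, such that if
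\[
n\ge C\kappa_0^2L^6(k+L),\qquad q\le(C\kappa_0^8L^{24})^{-1},
\]
then with probability at least $1-\delta$ over $X$, Theorem~\ref{th-main} applies with $c_*=\lambda_*/2$ and $c^*=3\lambda^*/2$.
\end{corollary}

\begin{proof}
For a fixed set $A$ and $n\ge C'(|A|+t)$, with probability at least $1-2e^{-t}$,
\[
\Sigma_{A,A}/2\preceq X_A^TX_A/n\preceq3\Sigma_{A,A}/2
\]
(Vershynin, 2012, Theorem 5.39, applied on the range of $\Sigma_{A,A}$). Take $t=(2d+2)L$ and a union bound over the at most $p^{2d}$ sets of size $\min(2d,p)$. This gives (\ref{design}) with $\kappa=3\kappa_0$. On the same event $\|X\beta\|_2\le(2n\lambda^*)^{1/2}\|\beta\|_1$, so that $R$ is admissible.
\end{proof}

The sampler uses $\lambda_*$ and $\lambda^*$ but not $\Sigma$. A few very large eigenvalues can also be accommodated, by first projecting them out.

\begin{corollary}\label{cor-factor}
Let $(U_1,U_2)$ be a known $n\times n$ orthogonal matrix, possibly depending on $X$, where $U_2$ has $m\ge1$ columns. Let $R$ be as in Subsection~\ref{sub-alg}, and put
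\[
R_1=R+\sqrt{2\log(16m/\delta)},\qquad N_0=\lceil16R_1^m/\delta^2\rceil .
\]
Suppose Theorem~\ref{th-main} applies to the design $U_1^TX$ with accuracy $\delta/(4N_0)$. Then $N_0$ runs of its sampler, followed by rejection sampling, give a draw satisfying (\ref{main}) for the full posterior.
\end{corollary}

The proof is in the Appendix. The additional cost is polynomial when $m$ is bounded and $R$ is polynomial. For example, let the rows be $\N(0,(1-\varrho)I+\varrho\mathbf 1\mathbf 1^T)$ with $0\le\varrho<1$, and let $U_2=X\mathbf 1/\|X\mathbf 1\|_2$. The matrix $X(I-\mathbf 1\mathbf 1^T/p)$ is independent of $X\mathbf 1$. Hence $U_1^TX$ has $n-1$ independent Gaussian rows with covariance $(1-\varrho)(I-\mathbf 1\mathbf 1^T/p)$. For $p\ge2L$, this covariance meets the conditions of Corollary~\ref{cor-random} with $\kappa_0=2$, whatever the value of $\varrho$.

\section{Fixed Supports}\label{sec-fixed}

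Theorem~\ref{th-main} holds for every admissible design but averages over the true coefficient vector. The averaging cannot be removed, even though the noise remains random. In the next statement, real inputs are supplied to any requested precision.

\begin{proposition}\label{prop-hard}
Consider the instances of Theorem~\ref{th-main} with $\kappa=7$, $\sigma=1$, $\delta=1/4$ and point-mass slabs. Unless $\mathrm{NP}=\mathrm{RP}$, no randomized polynomial-time algorithm satisfies (\ref{main}) on all of them when $y\sim\N(X\beta^*,I_n)$ and $\beta^*$ is an arbitrary fixed $k$-sparse vector in the support of the prior.
\end{proposition}

The proof is in the Appendix. For point-mass slabs, the update (\ref{update}) is a draw from at most $2^r$ points. Thus the same instances are solved in polynomial time when $\beta^*$ is drawn from the prior.

\section{Summary and Discussion}\label{sec-disc}

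We have shown that bounded sparse eigenvalues suffice for computing a sparse spike-and-slab posterior on data generated from the prior. Strong correlations are confined to small groups, and the groups on which two draws disagree satisfy a relaxed orthogonality condition.

Bayes procedures can then be computed for the same designs. Consider $N_0$ independent runs of the sampler. The inclusion frequency of each variable is within $\delta+N_0^{-1/2}$ of its posterior probability in mean. Selecting the variables with frequency above $1/2$ therefore has expected Hamming loss within $2p(\delta+N_0^{-1/2})$ of the Bayes risk. This difference can be made smaller than any fixed inverse power of $p$.

The results have several limitations. The constants and powers of $L$ in (\ref{par}) are far too large to guide an implementation, and we have not tested the sampler numerically. We do not know the optimal powers of $\kappa$ and $L$. For general slabs we have counted group updates and not the cost of carrying them out. Finally, Proposition~\ref{prop-swap} uses a Gaussian likelihood with known variance and a prior with independent coordinates. Hierarchical priors and generalized linear models are not covered.

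\appendix
\section{Appendix}

\noindent{\bf Proof of Lemma~\ref{lm-design}.}
(i) By (\ref{gram}), $\|(\Gamma v)_A\|_2\le\kappa$ whenever $|A|\le d$. Hence fewer than $d$ entries of $\Gamma v$ exceed $\kappa/\sqrt d$ in absolute value. Apply the same bound to the set of these entries.

(ii) Since $d\ge\Delta$, we have $\tau\ge\kappa/\sqrt d$. By (i), each column of $\Gamma-W$ has sum of squares at most $\kappa^2$, and its nonzero entries exceed $\tau$ in absolute value. It therefore has at most $\Delta$ nonzero entries and $\ell_1$ norm at most $\kappa^2/\tau$. The spectral norm of a symmetric matrix is at most the largest $\ell_1$ norm of a column.

(iii) A connected set of size $m$ has a spanning tree. It is specified by a root, one of at most $4^{m-1}$ ordered tree shapes, and a choice of neighbor for each of $m-1$ edges. This gives the first bound, and summing over $m\le r$ gives the second. Finally, $p\le e^L$ and $(4\Delta)^{r-1}\le q^{-(r-1)/4}\le e^{2L}$. \qed

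\medskip\noindent{\bf Proof of Lemma~\ref{lm-warm}.}
The quantity $\E\|\mu_0-\Pi\|_\TV$ is the total variation distance between the law of $(\beta,y_0)$ and the product of its marginals. Comparing each of them with $\Pi\otimes\N(0,\sigma_0^2I)$ bounds it by
\[
2\E\|\N(X\beta,\sigma_0^2I)-\N(0,\sigma_0^2I)\|_\TV
\le2\E\min\Big\{1,\frac{\|X\beta\|_2}{2\sigma_0}\Big\}\le\frac\delta4+\frac{R\sigma}{\sigma_0}.
\]
This is at most $\delta/2$, because $\sigma_0/\sigma\ge e^{T/(4p)}\ge4R/\delta$.

Now fix $t$, and let $h=\sigma_t^{-2}-\sigma_{t-1}^{-2}=\sigma_{t-1}^{-2}/p$. A covariance calculation shows that
\[
\sigma_t^{-2}y_t-\sigma_{t-1}^{-2}y_{t-1}=hX\beta+\sqrt h\,Z,
\]
where $Z\sim\N(0,I_n)$ is independent of $(\beta,y_{t-1})$. It follows that $(d\mu_{t-1}/d\mu_t)(b)=\Lambda e^{-\ell(b)}$, with
\[
\ell(b)=\sqrt h\,Z^TX(b-\beta)-\frac h2\|X(b-\beta)\|_2^2,\qquad \Lambda=\int e^{\ell}\,d\mu_{t-1}.
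\]
Integrating over $Z$ gives $\E\Lambda=1$.

Draw $b$ from $\mu_{t-1}$, independently of $(\beta,Z)$ given $y_{t-1}$, and let $V=h\|X(b-\beta)\|_2^2$. Both $y_{t-1}-X\beta$ and $y_{t-1}-Xb$ have the $\N(0,\sigma_{t-1}^2I)$ distribution. Projecting them onto $\mathcal R(X)$ shows that $V\le2(\chi+\chi')/p$, where $\chi$ and $\chi'$ are chi-squared with $\mathrm{rank}(X)\le p$ degrees of freedom. Given $V$, we have $-\ell(b)\sim\N(V/2,V)$. By the Cauchy--Schwarz inequality,
\[
\E e^{-\ell(b)/9}=\E e^{5V/81}\le\E e^{V/16}\le\E e^{\chi/(4p)}\le\Big(1-\frac1{2p}\Big)^{-p/2}\le\sqrt2 .
\]
H\"older's inequality now gives $\E(\Lambda e^{-\ell(b)})^{1/10}\le(\E\Lambda)^{1/10}(\E e^{-\ell(b)/9})^{9/10}\le2$. Markov's inequality completes the proof. \qed

\medskip\noindent{\bf Proof of Corollary~\ref{cor-factor}.}
Let $y^{(i)}=U_i^Ty$, and let $\mu^{(1)}$ be the posterior given $y^{(1)}$. The full posterior is proportional to $g(b)\mu^{(1)}(db)$, where
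\[
g(b)=\exp\{-\|y^{(2)}-U_2^TXb\|_2^2/(2\sigma^2)\}\le1 .
\]
Accept each proposal $b$ with probability $g(b)$. Return the first accepted proposal, or zero if there is none.

Suppose first that the proposals are exact draws from $\mu^{(1)}$. An accepted proposal then has distribution $\mu_y$. The acceptance probability $a(y)=\int g\,d\mu^{(1)}$ equals $(2\pi\sigma^2)^{m/2}$ times the conditional density of $y^{(2)}$ given $y^{(1)}$. With $a_0=\delta/(4R_1^m)$, integration over a cube gives
\[
\P\{a(y)<a_0\}\le\P\{\|y^{(2)}\|_\infty>R_1\sigma\}+\frac{a_0(2R_1)^m}{(2\pi)^{m/2}}\le\frac\delta4+\frac\delta4 .
\]
When $a(y)\ge a_0$, all proposals are rejected with probability at most $1/(a_0N_0)\le\delta/4$. Replacing the exact proposals by those of Theorem~\ref{th-main} adds at most $\delta/4$ to the expected error. \qed

\medskip\noindent{\bf Proof of Proposition~\ref{prop-hard}.}
There is a constant $\eta>0$ such that finding a cut of at least $1-\eta$ times the maximum size in a 3-regular graph is NP-hard (Alimonti and Kann, 2000). Take such a graph on $m$ vertices, with adjacency matrix $A$, and let $p=m^2$. Form $X$ by stacking $I_p$ on the edge--vertex incidence matrix, padded with zero columns. Then $X^TX$ is block diagonal with blocks $4I_m+A$ and $I_{p-m}$, so its eigenvalues lie in $[1,7]$.

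Let $q_j=1/m$, and let every slab be the point mass at $a=\{(2/7)\log(m-1)\}^{1/2}$. Then $k=m$ and $L=O(\log m)$, so that (\ref{design}) holds for large $m$. Let $\beta^*$ equal $a$ on the first $m$ coordinates and zero elsewhere. The response can be simulated from the graph.

For a posterior draw $b$, put $U=\{j\le m:b_j=0\}$. Let $e(U)$ be the number of edges inside $U$, so that $\mathrm{cut}(U)=3|U|-2e(U)$. The posterior factorizes over the two blocks. Up to an additive constant, the log posterior probability of $U$ is
\[
|U|\log(m-1)-\frac{a^2}2\{4|U|+2e(U)\}-a\sum_{j\in U}x_j^T\xi
=\frac{a^2}2\mathrm{cut}(U)-a\sum_{j\in U}x_j^T\xi .
\]
Since $\|x_j\|_2=2$ for $j\le m$, we have $\sum_{j\le m}|x_j^T\xi|\le40m$ with probability at least $0.95$. The maximum cut has at least $3m/4$ edges. On this event, the cuts smaller than $1-\eta$ times the maximum therefore have posterior probability at most
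\[
2^m\exp(80am-3a^2\eta m/8)=o(1).
\]
A sampler with expected error $1/4$ would return a cut within the factor $1-\eta$ with probability at least $0.7-o(1)$. This implies $\mathrm{NP}\subseteq\mathrm{BPP}$, and hence $\mathrm{NP}=\mathrm{RP}$. \qed

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Alimonti, P. and Kann, V. (2000). Some APX-completeness results for cubic graphs. \emph{Theoret. Comput. Sci.} 237, 123--134.

Atchad\'e, Y. F. (2021). Approximate spectral gaps for Markov chain mixing times in high dimensions. \emph{SIAM J. Math. Data Sci.} 3, 854--872.

Bandeira, A. S., El Alaoui, A. and R\"odder, A. (2026). Preprint on Glauber dynamics for the Sherrington--Kirkpatrick model in a strong external field; cited as described in Kumar et al.\ (2026).

Bickel, P. J., Ritov, Y. and Tsybakov, A. B. (2009). Simultaneous analysis of Lasso and Dantzig selector. \emph{Ann. Statist.} 37, 1705--1732.

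Bourgain, J. and Tzafriri, L. (1991). On a problem of Kadison and Singer. \emph{J. Reine Angew. Math.} 420, 1--43.

Castillo, I., Schmidt-Hieber, J. and van der Vaart, A. (2015). Bayesian linear regression with sparse priors. \emph{Ann. Statist.} 43, 1986--2018.

Eldan, R., Koehler, F. and Zeitouni, O. (2022). A spectral condition for spectral gap: fast mixing in high-temperature Ising models. \emph{Probab. Theory Related Fields} 182, 1035--1051.

Haviv, I. and Regev, O. (2017). The restricted isometry property of subsampled Fourier matrices. In \emph{Geometric Aspects of Functional Analysis}, 163--179. Springer.

Houdayer, J. (2001). A cluster Monte Carlo algorithm for 2-dimensional spin glasses. \emph{Eur. Phys. J. B} 22, 479--484.

Huang, B., Mohanty, S., Rajaraman, A. and Wu, D. X. (2025). Weak Poincar\'e inequalities, simulated annealing, and sampling from spherical spin glasses. In \emph{Proc. 57th ACM Symposium on Theory of Computing}.

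Jin, J., Zhang, C.-H. and Zhang, Q. (2014). Optimality of graphlet screening in high dimensional variable selection. \emph{J. Mach. Learn. Res.} 15, 2723--2772.

Kumar, S., Sarkar, P., Tian, K. and Zhu, Y. (2025). Spike-and-slab posterior sampling in high dimensions. arXiv:2503.02798.

Kumar, S., Sarkar, P., Tian, K. and Zhu, Y. (2026). High-magnetization sampling at low temperatures: Ising models and Bayesian sparse linear regression. arXiv:2609.08873.

Lee, I., Xu, X. and Chi, Y. (2026). Diffusion models are provably efficient priors for sparse recovery. arXiv:2611.24602.

Mitchell, T. J. and Beauchamp, J. J. (1988). Bayesian variable selection in linear regression. \emph{J. Amer. Statist. Assoc.} 83, 1023--1032.

Mitra, R. and Zhang, C.-H. (2016). The benefit of group sparsity in group inference with de-biased scaled group Lasso. \emph{Electron. J. Stat.} 10, 1829--1873. arXiv:1412.4170.

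Montanari, A. and Wu, Y. (2024). Provably efficient posterior sampling for sparse linear regression via measure decomposition. arXiv:2406.19550.

Rudelson, M. and Vershynin, R. (2008). On sparse reconstruction from Fourier and Gaussian measurements. \emph{Comm. Pure Appl. Math.} 61, 1025--1045.

Tropp, J. A. (2008). The random paving property for uniformly bounded matrices. \emph{Studia Math.} 185, 67--82.

van den Berg, J. (1993). A uniqueness condition for Gibbs measures, with application to the 2-dimensional Ising antiferromagnet. \emph{Comm. Math. Phys.} 152, 161--166.

Vershynin, R. (2012). Introduction to the non-asymptotic analysis of random matrices. In \emph{Compressed Sensing: Theory and Applications}, 210--268. Cambridge University Press.

Yang, Y., Wainwright, M. J. and Jordan, M. I. (2016). On the computational complexity of high-dimensional Bayesian variable selection. \emph{Ann. Statist.} 44, 2497--2532.

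Zhang, C.-H. and Huang, J. (2008). The sparsity and bias of the Lasso selection in high-dimensional linear regression. \emph{Ann. Statist.} 36, 1567--1594.

Zhou, Q., Yang, J., Vats, D., Roberts, G. O. and Rosenthal, J. S. (2022). Dimension-free mixing for high-dimensional Bayesian variable selection. \emph{J. R. Stat. Soc. Ser. B} 84, 1751--1784.

\endgroup
\end{document}
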